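# Free factor complexes are prime in every rank and superstable only in rank two

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $n\ge3$, let $\mathcal{AF}_n$ be the graph of nontrivial proper free factors of the free group $F_n$, with edges given by proper inclusion. In $\mathcal{AF}_2$, the vertices $\langle x\rangle,\langle y\rangle$ are adjacent when $(x,y)$ is a basis. Let $\mathcal{OF}_n$ be the quotient of $\mathcal{AF}_n$ by conjugation, so that $\mathcal{OF}_2$ is the Farey graph. We study these structures in the pure language of graphs.

**Previous results.** Mohammadi Khangheshlaghi and Tent [MT2] axiomatized the theory of $\mathcal{AF}_2$ and proved that it is $\omega$-stable, with prime model $\mathcal{AF}_2$. They did not compute its Morley rank. They had earlier shown that the Farey graph has Morley rank $\omega$ [MT1], and Lockhart [Lo] proved that it is pseudofinite. Disarlo, Koberda and de la Nuez González [DKN] proved that curve graphs, the surface analogues of these complexes, are $\omega$-stable. For $n\ge3$, Bestvina and Bridson [BB] computed the automorphism groups of $\mathcal{AF}_n$ and $\mathcal{OF}_n$ and characterized complementary factors metrically. I know of no earlier result on prime models or stability for $n\geq 3$.

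**New results.** We extend the prime model theorem to every rank, decide $\omega$-stability and superstability in every rank, and compute the Morley rank in rank two.

"Definable" allows parameters, and "0-definable" does not. Let $\mathbb F_n$ be the group $F_n$ expanded by an $n$-ary predicate for its bases.

**Theorem A.** *For every $n\ge2$, each of $\mathcal{AF}_n$ and $\mathcal{OF}_n$ is the prime model of its theory and has no proper elementary substructure. For $n\ge3$, every $\operatorname{Aut}(F_n)$-orbit of finite tuples of vertices is 0-definable.*

**Theorem B.** *Let $n\ge3$.*

1. *$\mathbb F_{n-1}$ is definable in $\mathcal{AF}_n$, and $\mathcal{AF}_{n-1}$ is definable in $\mathcal{OF}_n$. Conversely, $\mathbb F_n$ interprets $\mathcal{AF}_n$ and $\mathcal{OF}_n$.*
2. *Each of $\mathcal{AF}_n$ and $\mathcal{OF}_n$ has an infinite definable set $D$ with a definable injection $D^2\to D$. Their theories are therefore not superstable, supersimple, strong, small or pseudofinite, and have $2^\kappa$ models in every infinite cardinality $\kappa$.*

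**Theorem C.** *In $\mathcal{AF}_2$, a ball of radius $k$ has Morley rank exactly $2k$. The whole graph has Morley rank $\omega$ and Morley degree $1$.*

Together with [MT1], this shows that for both families
$$\omega\text{-stable}\iff\text{superstable}\iff n=2.$$
Our proofs do not use [MT2], so Theorem C also gives a new proof of its stability theorem.

We do not decide plain stability for $n\ge3$. By Theorem B, stability of any one $\mathcal{AF}_n$ with $n\geq3$ would imply Sela's theorem that free groups are stable [Se]. Moreover, all the $\mathcal{AF}_n$ are stable if and only if all the $\mathbb F_n$ are.

## 2. Tools

We use Stallings graphs, basic model theory [TZ], and the following known facts. See [LS] for background on free groups.

**(F1)** Free factors are malnormal and closed under roots. A free factor contained in another free factor is a free factor of it.

**(F2)** If $F_n=A*\langle t\rangle$, then $F_n=A*\langle u\rangle$ if and only if $u\in At^{\pm1}A$.

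In this situation we call $\langle u\rangle$ and $A$ *antipodal*. We use the same word for their conjugacy classes $[u]$ and $[A]$.

**(F3)** (Nielsen) Any two bases of $F_n$ are related by permutations, inversions and the move $a_1\mapsto a_1a_2$. The kernel of $\operatorname{Aut}(F_2)\to GL_2(\mathbb Z)$ consists of the inner automorphisms. In particular, homologous primitive elements of $F_2$ are conjugate.

**(W)** The Whitehead graph $\operatorname{Wh}(U)$ of a finite set $U$ of cyclic words has the letters and their inverses as vertices. It has an edge $\{x,y^{-1}\}$ for each cyclic subword $xy$.

- If all words of $U$ are conjugate into one proper free factor, then $\operatorname{Wh}(U)$ is disconnected or has a cut vertex [St].
- If a component of $\operatorname{Wh}(U)-v$ contains a neighbour of $v$ but not $v^{-1}$, then a Whitehead automorphism with multiplier $v$ shortens $U$.

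**(BB1)** For $n\ge3$, $\operatorname{Aut}(\mathcal{AF}_n)=\operatorname{Aut}(F_n)$ and $\operatorname{Aut}(\mathcal{OF}_n)=\operatorname{Out}(F_n)$ [BB].

**(BB2)** For $n\ge3$, a rank one vertex of $\mathcal{AF}_n$ is antipodal to a rank $n-1$ vertex $A$ if and only if it has distance $2$ from every neighbour of $A$ [BB, Antipode Lemma].

**(L)** (Lee [Le], extending work of Ivanov) For each $m\ge2$ there is a word $\mathbf w$ in four variables with the following properties in $F_m$.

- $\mathbf w(\bar x)=1$ if and only if $\langle\bar x\rangle$ is cyclic.
- If $\mathbf w(\bar x)=\mathbf w(\bar y)\ne1$, then $\bar x$ and $\bar y$ are simultaneously conjugate.

It follows that all exponent sums of $\mathbf w$ vanish. It also follows that $(x,y)\mapsto\mathbf w(x,y,c,d)$ is injective whenever $c$ and $d$ do not commute.

**Lemma 1.** *Let $X$ be a countable graph and $e$ a finite tuple with $\operatorname{acl}(e)=X$. Suppose that the orbit of $e$ under some group of automorphisms is 0-definable. Then $X$ is prime, has no proper elementary substructure, and all $\operatorname{Aut}(X)$-orbits of finite tuples are 0-definable.*

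*Proof.* The formula defining the orbit isolates $\operatorname{tp}(e)$. For any tuple $c$, the type $\operatorname{tp}(c/e)$ is algebraic, so $\operatorname{tp}(c)$ is isolated. Thus $X$ is atomic, hence prime and homogeneous, and the isolating formulas define the orbits. An elementary substructure contains a conjugate of $e$, and therefore its algebraic closure $X$. ∎

When all orbits are 0-definable, all orbits of the stabilizer of a finite tuple are definable. We use this repeatedly.

**Lemma 2.** *Suppose a graph has an infinite definable set $D$ and a definable injection $P:D^2\to D$. Then its theory has the properties listed in Theorem B(2).*

*Proof.* Let $p,q$ be the partial functions with $p(P(x,y))=x$ and $q(P(x,y))=y$. Put $\pi_i=p\circ q^i$. By nesting $P$, the values of $\pi_0,\dots,\pi_k$ can be prescribed arbitrarily in $D$.

So, in any elementary extension, the formulas $\pi_i(z)=d$, for $i<\omega$ and $d\in D$, form an array with 2-inconsistent rows and consistent paths. This is an inp-pattern of infinite depth. The theory is therefore not strong, and hence neither supersimple nor superstable. Explicitly, $\lambda$ elements of $D$ give $\lambda^{\aleph_0}$ types.

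Two elements of $D$ already give $2^{\aleph_0}$ types over a finite set. So the theory is not small and has $2^{\aleph_0}$ countable models. For uncountable $\kappa$, a countable unsuperstable theory has $2^\kappa$ models [Sh, Ch. VIII]. Finally, no finite set $D$ with $|D|\ge2$ admits an injection $D^2\to D$. ∎

## 3. Prime models

**Lemma 3.** *For $n\ge3$, the set of vertices of each rank is 0-definable in $\mathcal{AF}_n$ and in $\mathcal{OF}_n$. Hence so is the inclusion order.*

*Proof.* A maximal clique is represented by a chain $V_i=\langle a_1,\dots,a_i\rangle$, $1\le i\le n-1$, for some basis $a_1,\dots,a_n$. Call a vertex a *substitute* for $V_i$ if replacing $V_i$ by it again gives a clique of size $n-1$. A substitute for $V_i$ has rank $i$.

If $j>i+1$, substitutes for $V_i$ and $V_j$ are always adjacent, because $V_{i+1}$ lies between them. On the other hand, $V_i$ and $V_{i+1}$ have the substitutes $\langle V_{i-1},a_{i+1}\rangle$ and $\langle V_i,a_{i+2}\rangle$, where $V_0=1$. These are nonadjacent, as homology shows. So having consecutive ranks in a given maximal clique is a first-order property. In particular the *extreme* vertices, those of rank $1$ or $n-1$, form a 0-definable set.

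It remains to distinguish these two ranks, for which we adapt the test in [BB, §3]. Consider the following property of an extreme vertex $V$:

> Some vertex $W$, not adjacent to $V$, is joined to $V$ by a path of length three of extreme vertices, and every neighbour of $V$ has a common neighbour with $W$.

If $V$ has rank $n-1$, an antipode $W$ witnesses this property.

Suppose that $V$ is represented by $\langle c\rangle$ and that $W$ is a witness. By parity, $W$ has rank $n-1$. We regard it as a subgroup. Extend $c$ to a basis. By homology, some basis element is not conjugate into $W$. So there are distinct basis elements $c,d,e$ such that $c$ or $e$ is not conjugate into $W$. By (F1), for large $N$ the word $y=dc^Ne^N$ labels no path in the Stallings graph of $W$.

The free factor $L=\langle c,y\rangle$ is a neighbour of $V$. No cancellation occurs when a reduced, or cyclically reduced, word in $c,y$ is written out in the basis. So an element of $L\cap W$ is a power of $c$, and an element of $L$ conjugate into $W$ is conjugate to a power of $c$. Since $V$ and $W$ are nonadjacent, this power is trivial in the respective complex. Thus $L$ and $W$ have no common neighbour, a contradiction. ∎

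The next lemma is the analogue of (BB2) for conjugacy classes. We give a short proof using Whitehead graphs.

**Lemma 4.** *Let $n\geq 3$. In $\mathcal{OF}_n$, let $[A]$ have rank $n-1$, and let $[u]$ be a rank one vertex not below it. They are antipodal if and only if $[u]$ has a common neighbour with every rank one vertex below $[A]$.*

*Proof.* Necessity is clear. For the converse, choose a basis $a_1,\dots,a_{n-1},t$ with $A=\langle a_1,\dots,a_{n-1}\rangle$ that minimizes the cyclic length of $u$. Call the $a_i^{\pm1}$ the *$A$-letters*. The cyclic word $u$ involves $t^{\pm1}$. If it involves no $A$-letter, it equals $t^{\pm1}$ and we are done. So suppose that it involves $a_1^{\pm1}$.

Whitehead automorphisms whose multiplier is an $A$-letter preserve $A$. By minimality and (W):

$(*)$ For each $A$-letter $v$, all neighbours of $v$ in $\operatorname{Wh}(u)$ lie in the component of $v^{-1}$ in $\operatorname{Wh}(u)-v$.

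In particular, $a_1$ and $a_1^{-1}$ are connected in $\operatorname{Wh}(u)$. They remain connected after any one other $A$-letter is removed.

The element $x=a_1a_2^2\cdots a_{n-1}^2$ is primitive in $A$. The edges of $\operatorname{Wh}(x)$ form a path through all the $A$-letters, from $a_1$ to $a_1^{-1}$. Hence, for any vertex $v$, the $A$-letters other than $v$ lie in one component of $\operatorname{Wh}(u,x)-v$.

Each of $t,t^{-1}$ is adjacent in $\operatorname{Wh}(u)$ to an $A$-letter. If that letter is $v$, then $(*)$ provides a path to $v^{-1}$ avoiding $v$. So $\operatorname{Wh}(u,x)-v$ is connected for every $v$. By (W), $[u]$ and $[x]$ have no common neighbour, a contradiction. ∎

Thus antipodality is 0-definable in both complexes.

**Proposition 5.** *Let $n\ge2$. In $\mathcal{AF}_n$, the tuples $(\langle a_1\rangle,\dots,\langle a_n\rangle)$ coming from bases form a 0-definable orbit. Every vertex is algebraic over any such tuple.*

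*Proof.* For $n=2$ these tuples are the ordered edges. Let $n\ge3$, and suppose that $x_1,\dots,x_{k-1}$ is part of a basis. By (F1), $x_1,\dots,x_k$ is part of a basis if and only if $\langle x_k\rangle$ is antipodal to a rank $n-1$ vertex containing $x_1,\dots,x_{k-1}$. By induction, partial bases of each length are 0-definable.

By (F2), exactly four vertices $\langle y\rangle$ satisfy $\langle a_1,y\rangle=\langle a_2,y\rangle=\langle a_1,a_2\rangle$, and $\langle a_1a_2\rangle$ is one of them. This condition is definable over $\langle a_1\rangle,\langle a_2\rangle$. For $n=2$ it is adjacency to both. For $n\ge3$, use partial bases and the fact that $\langle a_1,a_2\rangle$ is the unique rank two vertex above both.

By (F3), every basis tuple is therefore algebraic over any other. Finally, for $1<k<n$, the factor $\langle a_1,\dots,a_k\rangle$ is the unique rank $k$ vertex above $\langle a_1\rangle,\dots,\langle a_k\rangle$. ∎

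We turn to $\mathcal{OF}_n$ with $n\ge3$. Fix a decomposition $F_n=A*\langle t\rangle$. By (F2), the map $w\mapsto[tw]$ is a bijection from $A$ to the set of antipodes of $[A]$. We use it to identify these two sets. For a vertex $V$, put $\operatorname{pt}(V)=\{w\in A:[tw]<V\}$. For a nontrivial proper free factor $L$ of $A$, put $\widehat L=[L*\langle t\rangle]$.

**Lemma 6.** *Let $1\le k\le n-2$. The vertices $\widehat L$ with $\operatorname{rank}L=k$ are exactly the vertices $V$ of rank $k+1$ such that*

- *some rank $k$ vertex lies below both $V$ and $[A]$, and*
- *$\{1\}\subsetneq\operatorname{pt}(V)$.*

*Moreover $\operatorname{pt}(\widehat L)=L$, and $[L]$ is the only rank $k$ vertex below both $\widehat L$ and $[A]$.*

*Proof.* Given $L$, use a basis of $F_n$ consisting of $t$ and a basis of $A$ that extends one of $L$. The core graph of $\widehat L$ is then a rose, from which its stated properties are immediate.

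Conversely, let $V$ be as described, lying above $[L]$ with $L<A$ of rank $k$. Its core graph contains a loop labelled $t$ and a rose representing $L$. Since the graph has rank $k+1$, it consists of these two pieces joined by a possibly trivial arc. Let $g$ be the label of this arc, read from the loop.

Take $1\ne w\in\operatorname{pt}(V)$. The closed path labelled $tw$ crosses a $t$-edge exactly once. That edge is nonseparating, so it is the loop. The remaining closed path, labelled $w$, traverses the whole arc. Hence $g\in A$ and $V=\widehat{gLg^{-1}}$. ∎

**Lemma 7.** *The graph $\mathcal{AF}(A)\cong\mathcal{AF}_{n-1}$, on the set of vertices $\widehat L$, is definable over $[A],[t]$. So are the sets of primitive elements and of bases of $A$.*

*Proof.* By Lemma 6, the set of vertices $\widehat L$, the relation $w\in L$, and the map $\widehat L\mapsto[L]$ are definable over $[A],[t]$.

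An element $w\in A$ is primitive if and only if it lies in a rank one factor $L$ and $[tw]$ is antipodal to a vertex above $[t]$. Necessity is clear. Conversely, if $w=x^j$ with $x$ primitive, the second condition forces $j=\pm1$ in homology. Using $[tx]$ in place of $[t]$, we see that the relation "$x^{-1}y$ is primitive" is definable as well.

For $n\ge4$, adjacency in $\mathcal{AF}(A)$ is proper inclusion of the sets $\operatorname{pt}(\widehat L)$. For $n=3$, we claim that primitive elements $x,y$ form a basis of $A$ if and only if $x^{-1}y$ is primitive and $[y]$ is antipodal to a vertex above $[x]$.

Again necessity is clear. Conversely, the second condition makes $x,y$ a basis of $H_1(A)$. Choose a basis $(x,b)$ of $A$ with $b$ homologous to $y$. By (F3), $y=gbg^{-1}$ for some $g$, and $x^{-1}y$ is conjugate to $x^{-1}b$. Write $g=x^ihb^j$, where $h$ neither begins with $x^{\pm1}$ nor ends with $b^{\pm1}$. The cyclic length of $x^{-1}y$ is $2+2|h|$, so $h=1$. Hence $(x,y)$ is a basis.

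Proposition 5, applied to $\mathcal{AF}(A)$, now shows that the set of bases is definable. ∎

**Proof of Theorem A.** For $\mathcal{AF}_n$, apply Proposition 5 and Lemma 1. Lemma 1 also applies to the Farey graph. Its ordered edges form one orbit, and it is algebraic over an edge because each edge lies in exactly two triangles of the Farey tessellation.

For $\mathcal{OF}_n$ with $n\ge3$, associate to each basis the tuple
$$e(a_1,\dots,a_{n-1},t)=([A],[t],[ta_1],\dots,[ta_{n-1}]),\qquad A=\langle a_1,\dots,a_{n-1}\rangle .$$
Antipodal pairs form a 0-definable orbit. By Lemma 7, so do these tuples.

Fix such a tuple $e$. By Proposition 5 in $\mathcal{AF}(A)$, every $\widehat L$ is algebraic over $e$. For primitive $x\in A$, so is $[x]$, by Lemma 6. So is $[tx]$, since $\langle x\rangle$ contains only two primitive elements.

Hence $\operatorname{acl}(e)$ contains $e(a_1',\dots,a_{n-1}',t)$ for every basis $(a_i')$ of $A$. It also contains $e(t,a_2,\dots,a_{n-1},a_1)$. By (F3), these two kinds of moves connect all bases of $F_n$. Every vertex has the form $[t]$ or $\widehat L$ for a suitable basis, so $\operatorname{acl}(e)=\mathcal{OF}_n$. Thus Lemma 1 applies.

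In both complexes, (BB1) identifies the orbits of the automorphism group with the $\operatorname{Aut}(F_n)$-orbits. ∎

## 4. Defining the free group

**Proof of Theorem B(1).** Write $F_n=A*\langle t\rangle$ with $A=\langle a_1,\dots,a_{n-1}\rangle$. Let $H\le\operatorname{Aut}(F_n)$ be the subgroup fixing both vertices $A$ and $tAt^{-1}$ of $\mathcal{AF}_n$. By (F2) and malnormality,
$$H=\{\phi:\phi(A)=A,\ \phi(t)\in tA\}.$$
By Theorem A, the following two $H$-orbits are definable:
$$D=\{\langle th\rangle:h\in A\},$$
$$\Omega=\{(\langle th\rangle,\langle x\rangle,\langle thxh^{-1}t^{-1}\rangle):h\in A,\ x\text{ primitive in }A\}.$$
Identify $A$ with $D$ by $h\mapsto\langle th\rangle$. For primitive $x,y\in A$,
$$h\langle x\rangle h^{-1}=\langle y\rangle\iff\exists Z\ \big[(\langle th\rangle,\langle x\rangle,Z)\in\Omega\ \wedge\ (\langle t\rangle,\langle y\rangle,Z)\in\Omega\big].$$
So the conjugation action of $A$ on its rank one free factors is definable.

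This action is faithful, because an element normalizing both $\langle a_1\rangle$ and $\langle a_2\rangle$ is trivial. This step fails for $n=2$. Multiplication is now definable: $hh'$ is the unique element that acts as the composite of $h$ and $h'$. The bases of $A$ form one orbit of the stabilizer of $\langle t\rangle$ in $H$, so they are definable too. Thus $\mathbb F_{n-1}$ is definable in $\mathcal{AF}_n$.

That $\mathcal{AF}_{n-1}$ is definable in $\mathcal{OF}_n$ is Lemma 7.

For the converse, we claim that $w\in F_n$ lies in $A$ if and only if each of $tw$, $tw^2$, $wt$ completes $a_1,\dots,a_{n-1}$ to a basis. Necessity is clear. By (F2), the first two conditions force the $t$-exponent sum of $w$ to vanish, and give $w=t^{-1}gth$ with $g,h\in A$. The third condition then forces $g=1$.

Taking intersections, membership in the subgroup generated by part of a basis is definable in $\mathbb F_n$, uniformly in the basis. So are equality, inclusion and conjugacy of such subgroups. This interprets both complexes. ∎

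By (L), a nonabelian free group $F$ of finite rank has a definable injection $F^2\to F$. With Lemma 2, this proves Theorem B(2) for $\mathcal{AF}_n$ with $n\ge3$, and for $\mathcal{OF}_n$ with $n\ge4$.

## 5. The complex $\mathcal{OF}_3$

Here Lemma 7 gives only the $\omega$-stable graph $\mathcal{AF}_2$, so another argument is needed. Write $F_3=A*\langle t\rangle$ with $A=\langle a,b\rangle$, and identify $A$ with the set of antipodes of $[A]$ as before.

Let $\Gamma$ be the group of permutations of $A$ induced by the pointwise stabilizer of $[A],[a],[b],[ab]$ in $\operatorname{Out}(F_3)$. This stabilizer acts on $H_1(A)$ by $\pm I$. By (F2) and (F3), $\Gamma$ consists of the maps
$$v\mapsto u\,\theta(v)\,u'\qquad(u,u'\in A),$$
where $\theta$ is one of four maps: the identity, inversion, the automorphism inverting both $a$ and $b$, or reversal of words.

An element of $\Gamma$ fixing $1$ is an automorphism or an anti-automorphism. So $f\in\Gamma$ is determined by $(f(1),f(a),f(b),f(ab))$, and we identify $f$ with this tuple. By Theorem A, $\Gamma$ is then a definable set, and $f\mapsto f(v)$ is definable for each fixed $v\in A$. Hence $f\mapsto f\gamma$ is definable for each fixed $\gamma\in\Gamma$.

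Let $C$ be the set of conjugates of $a^{\pm1}$ in $A$. Write $R(v,w)$ if $v^{-1}w\in C$. The relation $R$ is the $\Gamma$-orbit of $(1,a)$, so it is definable and $\Gamma$-invariant. In particular $C$ is definable. Put $\lambda_c(v)=cv$ and $\rho_c(v)=vc$. Let $S$ be the ball of radius $5$ in $A$, so that $|S|=485$.

**Lemma 8.** *An element $\delta\in\Gamma$ satisfies $R(v,\delta(v))$ for all $v\in S$ if and only if $\delta=\lambda_c$ or $\delta=\rho_c$ for some $c\in C$.*

*Proof.* These translations clearly satisfy the condition. Conversely, suppose that $\delta(v)=u\theta(v)u'$ satisfies it. Taking $v=1$ gives $c:=uu'\in C$.

The normal closure of $a$ in $A$ has abelianization $\mathbb Z[z^{\pm1}]$, with $b^iab^{-i}\mapsto z^i$. Denote images by bars. Elements of $C$ map to signed monomials. Let $j$ be the $b$-exponent sum of $u$.

For $y\in\{a,bab^{-1}\}$ and $v=y^3\in S$, the element $v^{-1}\delta(v)\in C$ maps to
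$$3\big(z^j\overline{\theta(y)}-\bar y\big)+\bar c.$$
A difference of two signed monomials that is divisible by $3$ is zero. Hence $z^j\overline{\theta(y)}=\bar y$. For $y=a$ this gives $j=0$ and $\theta(a)=a$. For $y=bab^{-1}$ it then excludes reversal. So $\theta$ is the identity.

Suppose that $u,u'\ne1$. For each $v\in S$, the product $(v^{-1}uv)u'$ has cyclic length $1$. So the axes of its two factors in the Cayley tree meet, since disjoint axes would give cyclic length at least $4$. Thus $v=xy^{-1}$ for vertices $x$ and $y$ on the axes of $u$ and $u'$ respectively.

After cancellation, $v=x_0y_0^{-1}$, where $x_0,y_0$ are prefixes of $x,y$ of length at most $5$. The prefixes of the vertices of an axis lie on two rays from $1$, so at most $11$ of them have length at most $5$. This gives $|S|\le121$, a contradiction. Hence $u=1$ or $u'=1$. ∎

Write $f\sim f'$ if $R(f(v),f'(v))$ holds for all $v\in S$. This relation is definable. By Lemma 8, it holds exactly when $f'=f\lambda_c$ or $f'=f\rho_c$ for some $c\in C$. Call these *$\lambda$-steps* and *$\rho$-steps*.

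**Lemma 9.** *A step $f\sim f'$ is a $\lambda$-step if and only if exactly two $g\in\Gamma$ satisfy $f\rho_a^{-1}\sim g\sim f'$. Hence each kind of step is definable.*

*Proof.* Such $g$ correspond to factorizations of $\rho_af^{-1}f'$ into two elements of $\{\lambda_c,\rho_c:c\in C\}$. The groups of left and right translations commute and intersect trivially. So $\rho_a\lambda_c$ has exactly two factorizations.

Now consider $\rho_a\rho_c=\rho_{ca}$. If $ca=1$, there are infinitely many factorizations. Otherwise they correspond to equations $ca=c_1c_2$ with $c_i\in C$. If some solution has noncommuting factors, conjugating it by powers of $ca$ gives infinitely many. If not, every solution has $c_1=c_2$, and there is at most one by uniqueness of roots. ∎

**End of the proof of Theorem B.** For $g\in A$, let $\kappa_g\in\Gamma$ be the map $v\mapsto gvg^{-1}$. Let $c\in C$.

There is a unique $\lambda$-step from $\kappa_g$ to a map sending $1$ to $c$, namely $v\mapsto cgvg^{-1}$. From there, there is a unique $\rho$-step to a map fixing $1$, namely $\kappa_{cg}$. Taking the $\rho$-step first and the $\lambda$-step second gives $\kappa_{c^{-1}g}$ instead. So there are definable partial functions $M^\pm:C\times\Gamma\to\Gamma$ with
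$$M^\pm(c,\kappa_g)=\kappa_{c^{\pm1}g}.$$

Start at the identity and compose these functions along the fixed word $\mathbf w$. This shows that the map
$$P:C^2\to C,\qquad P(x,y)=gag^{-1},\quad\text{where } g=\mathbf w(x,y,a,bab^{-1}),$$
is definable. The value $P(x,y)$ determines the coset $g\langle a\rangle$. Since $g\in[A,A]$, it determines $g$, and hence $(x,y)$ by (L). So $P$ is injective, and Lemma 2 applies. ∎

## 6. Morley rank in rank two

Let $X=\mathcal{AF}_2$, $F_2=\langle a,b\rangle$ and $G=\operatorname{Aut}(F_2)$. We write $x$ for the vertex $\langle x\rangle$. Stars denote ultrapowers by a fixed nonprincipal ultrafilter on $\mathbb N$. Thus $X^*$ is $\aleph_1$-saturated, and $G^*$ acts transitively on its vertices.

### Lines are strongly minimal

By (F2), the link of $a$ is $\{a^iba^j:(i,j)\in\mathbb Z^2\}$, and $a^iba^j$ is adjacent to $b$ exactly when $|i|+|j|=1$. The automorphisms fixing $a$ and sending $b$ to $a^iba^j$ act on the link by translations. So every link is a square grid. Call its rows and columns *lines*. Graph automorphisms preserve lines, and the stabilizer of $a$ in $G$ is transitive on the lines of $\operatorname{lk}(a)$.

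By (F2) again, the line $\ell=\{ba^j:j\in\mathbb Z\}$ equals $\operatorname{lk}(a)\cap\operatorname{lk}(bab^{-1})$. The $\operatorname{Aut}(X)$-orbit of $(a,bab^{-1})$ is 0-definable by Proposition 5 and Lemma 1. Hence the lines of $\operatorname{lk}(x)$ form a definable family, uniformly in $x$.

Let $\tau\in G$ fix $a$ and send $b$ to $ba$. It acts on $\ell$ as a shift.

**Lemma 10.** *There are a $\tau$-invariant set $Y\subseteq X$, a function $\operatorname{tw}:Y\to\mathbb Z$ and a constant $K$ such that:*

1. *$\tau$ fixes every vertex outside $Y$;*
2. *$|\operatorname{tw}(x)-\operatorname{tw}(y)|\le K$ for adjacent $x,y\in Y$;*
3. *$|\operatorname{tw}(\tau^mx)-\operatorname{tw}(x)-m|\le K$ for all $x\in Y$ and $m\in\mathbb Z$.*

*Proof.* Identify $F_2$ with $\pi_1(\Sigma,p)$, where $\Sigma$ is a once-punctured torus. Then $\tau$ is induced by a Dehn twist about a curve $\alpha$ parallel to $a$ and missing $p$.

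By Nielsen's theorem, every automorphism of $F_2$ is induced by a homeomorphism of $(\Sigma,p)$. So each basis is represented by two simple loops meeting only at $p$. Essential simple loops that are homotopic relative to $p$ are isotopic relative to $p$ [E].

Fix a complete finite-area hyperbolic metric on $\Sigma\setminus\{p\}$. Each vertex of $X$ then determines a simple geodesic arc, and adjacent vertices give disjoint arcs. Let $Y$ consist of the vertices whose arcs cross the geodesic representative of $\alpha$. This gives (1).

For $x\in Y$, choose a lift of its arc that crosses the compactified annular cover associated with $\alpha$. Let $\operatorname{tw}(x)$ be its algebraic intersection number with a fixed crossing arc. With the appropriate sign convention, (2) and (3) are the standard estimates for annular projections [MM, §2.4]. ∎

**Lemma 11.** *Every line of $X^*$ is strongly minimal.*

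*Proof.* By Łoś's theorem, every line is a $G^*$-translate of $\ell^*$. Note that $\ell^*\subseteq Y^*$. Let $\pi:Y^*\to\mathbb Z^*/\mathbb Z$ be induced by $\operatorname{tw}$. It takes equal values on adjacent vertices of $Y^*$, and $\pi(\tau^mx)=\pi(x)+m$ for $m\in\mathbb Z^*$. Its fibres on $\ell^*$ are therefore countable.

Suppose that $D\subseteq\ell^*$ is infinite, coinfinite in $\ell^*$, and definable over a finite set $B$. By saturation, $D$ and $\ell^*\setminus D$ are uncountable. So we can choose $x\in D$ and $y=\tau^mx\in\ell^*\setminus D$ such that $\pi(x)$ and $\pi(y)$ are distinct and lie outside $\pi(B\cap Y^*)$.

Define $\sigma:X^*\to X^*$ to be $\tau^m$ on $\pi^{-1}(\pi(x))$, to be $\tau^{-m}$ on $\pi^{-1}(\pi(y))$, and to be the identity elsewhere. This is an involution. On the two ends of any edge it agrees with a single power of $\tau$. Indeed, two ends in $Y^*$ have the same $\pi$-value, and an end outside $Y^*$ is fixed by all powers. So $\sigma$ is a graph automorphism fixing $B$ and sending $x$ to $y$, a contradiction. ∎

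### Upper bounds

For adjacent $x,y$, let the *cross* $\operatorname{Cr}(x,y)$ be the union of the two lines of $\operatorname{lk}(x)$ through $y$.

**Lemma 12.** *In $X^*$, let $W$ be a definable set of finite Morley rank $r$. Let $Z\subseteq W\times X^*$ be definable, with each fibre $Z_w$ contained in a cross. Then $\operatorname{RM}(Z)\le r+1$.*

*Proof.* We use induction on $r$. If the bound fails, $Z$ contains pairwise disjoint definable sets $Z^i$, $i<\omega$, of rank at least $r+1$. Put $W^i=\{w:Z^i_w\text{ is infinite}\}$. By Lemma 11 and saturation, for each $i$ the finite intersections of the sets $Z^i_w$ with lines have bounded size. So $W^i$ is definable.

The part of $Z^i$ over $W\setminus W^i$ has finite fibres, hence rank at most $r$. Therefore $W^i$ is nonempty and, by induction, has rank $r$. Since $W$ has finite Morley degree, three of the $W^i$ have a common point. Then a cross contains three disjoint infinite definable sets, contradicting Lemma 11. ∎

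Put $x_0=a$ and $x_1=b$. Consider the set of tuples $(z_2,x_2,\dots,z_{k+1},x_{k+1})$ with
$$z_{i+1}\in\operatorname{Cr}(x_i,x_{i-1}),\qquad x_{i+1}\in\operatorname{Cr}(x_i,z_{i+1})\qquad(1\le i\le k).$$
By Lemma 12, it has Morley rank at most $2k$. Every vertex at distance $k$ from $x_1$ occurs as a last coordinate. By transitivity, all balls of radius $k$ in $X^*$ have Morley rank at most $2k$.

Now let $D\subseteq X^*$ be definable over a finite set $B$. Suppose that $u,v$ lie in connected components missing $B$, and choose $g\in G^*$ with $gu=v$. Apply $g$ on the component of $u$, apply $g^{-1}$ on the component of $v$ if it is different, and fix everything else. This is an automorphism fixing $B$, so $u\in D$ if and only if $v\in D$.

By saturation, either $D$ or its complement lies within bounded distance of $B$, and so has finite rank. Hence $\operatorname{RM}(X)\le\omega$, with degree $1$ if equality holds. In particular, $X$ is $\omega$-stable.

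### Lower bounds

**Lemma 13.** *Put $x_0=a$, $x_1=b$ and $x_{i+1}=x_i^{m_i}x_{i-1}x_i^{n_i}$ for $1\le i\le k$, where all $m_i,n_i\ge2$. Then $x_0,\dots,x_{k+1}$ is the only path of length $k+1$ in $X$ that begins with $x_0,x_1$ and ends at $x_{k+1}$.*

*Proof.* The images of the $x_i$ in $\mathbb Z^2$ satisfy $v_0=(1,0)$, $v_1=(0,1)$ and $v_{i+1}=(m_i+n_i)v_i+v_{i-1}$. For $j\in\{1,2\}$, consider the $k$ Farey edges
$$\{v_i,\ v_{i-1}+jv_i\},\qquad1\le i\le k.$$
The cone spanned by each of them contains $v_{k+1}$ in its interior and contains neither of $\pm v_0$. Since Farey edges do not cross, every Farey path from $v_0$ to $v_{k+1}$ meets each of these edges.

The $3k$ vertices $v_i$, $v_{i-1}+v_i$, $v_{i-1}+2v_i$ are distinct, as their coordinate sums show. So such a path has length at least $k+1$. If equality holds, comparing $j=1$ with $j=2$ shows that its interior vertices are $v_1,\dots,v_k$. Thus $v_0,\dots,v_{k+1}$ is the unique Farey geodesic between its endpoints.

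Let $(x_i')$ be another path as in the statement. We may choose the generators $x_i'$ to have images $v_i$. By (F2), there are integers $d_i$ with
$$x'_{i+1}=(x'_i)^{m_i+d_i}\,x'_{i-1}\,(x'_i)^{n_i-d_i}.$$
By induction, $(x_i',x_{i+1}')=g_i(x_i,x_{i+1})g_i^{-1}$, where $g_i=x_1^{d_1}\cdots x_i^{d_i}$. Since $x'_{k+1}=x_{k+1}$, we obtain a relation
$$x_1^{d_1}\cdots x_{k+1}^{d_{k+1}}=1$$
for some integer $d_{k+1}$.

Suppose that some $d_s\ne0$, with $s$ maximal. We claim that for $1\le i\le s$, the reduced word for $w_i=x_i^{d_i}\cdots x_s^{d_s}$ in the basis $(x_{i-1},x_i)$ ends in $x_i^{\pm1}$. This is clear for $i=s$. If it holds for $i+1$, then $w_i$ ends in $x_{i+1}^{\pm1}$ when written in the basis $(x_i,x_{i+1})$. Substituting $x_{i+1}=x_i^{m_i}x_{i-1}x_i^{n_i}$ cancels no letter $x_{i-1}^{\pm1}$, so the result ends in $x_i^{\pm1}$.

Thus $w_1\ne1$, a contradiction. So all $d_i$ vanish and the two paths coincide. ∎

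**End of the proof of Theorem C.** In the ultrapower, choose $m_1,n_1,\dots,m_k,n_k\in\mathbb Z^*$ successively, all at least $2$. Choose them so that each of the vertices
$$z_{i+1}=x_i^{m_i}x_{i-1},\qquad x_{i+1}=x_i^{m_i}x_{i-1}x_i^{n_i}$$
is nonalgebraic over $x_0,x_1$ and the vertices chosen before it. This is possible because each step offers uncountably many vertices, while the algebraic closure of a finite set is countable. By the Lascar inequalities, the resulting tuple has $U$-rank at least $2k$ over $x_0,x_1$.

By Lemma 13 and Łoś's theorem, every $x_i$ is definable over $x_0,x_1,x_{k+1}$. Each $z_{i+1}$ is one of the two points of $\operatorname{Cr}(x_i,x_{i-1})\cap\operatorname{Cr}(x_i,x_{i+1})$. Hence
$$\operatorname{RM}(x_{k+1}/x_0x_1)\ge U(x_{k+1}/x_0x_1)\ge2k.$$
Since $x_{k+1}$ lies within distance $k$ of $x_1$, balls of radius $k$ have Morley rank exactly $2k$. Therefore $X$ has Morley rank $\omega$ and degree $1$. ∎
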